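\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\sect}[1]{\vskip+0.5cm{\bf #1}\nopagebreak\vskip+0.3cm}
\newcommand{\stat}[2]{\vskip+0.3cm{\bf #1} {\it #2}\vskip+0.3cm}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{Large}
\centerline{Joint Dirichlet spectra}
\centerline{and an exact form of Jarn\'{\i}k's identity}
\end{Large}
\vskip+1cm

\sect{1. Dirichlet constants and their joint spectra.}

Let $m,n$ be positive integers with $N=m+n\ge3$. Fix norms $\ff,\ff'$ in $\R^m$ and $\fg,\fg'$ in $\R^n$, and write $|\cdot|$ for the Euclidean norm. A real $n\times m$ matrix $\Theta$ and its transpose have irrationality measure functions
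$$
\psi_\Theta(t)=\min_{0<\ff(q)\le t}\ \min_{p}\ \fg(\Theta q-p),\qquad
\psi^*_\Theta(t)=\min_{0<\fg'(p)\le t}\ \min_{q}\ \ff'(\Theta^{\top}p-q),
$$
where $q\in\Z^m$ and $p\in\Z^n$. The corresponding Dirichlet constants are
$$
d(\Theta)=\limsup_{t\to\infty}t^m\psi_\Theta(t)^n,\qquad
d^*(\Theta)=\limsup_{t\to\infty}t^n\psi^*_\Theta(t)^m .
$$
For $m=1$ the matrix is a vector $\theta\in\R^n$, and we take $\ff=\ff'=|\cdot|$. Then $d$ measures simultaneous approximation to $\theta$, and $d^*$ measures the linear form with coefficients $\theta$.

The set of values of $d$ is the Dirichlet spectrum. Akhunzhanov and Shatskov \cite{AS} proved that for vectors in the Euclidean plane it is the segment $[0,2/\sqrt3]$; the endpoint comes from a theorem of Mahler \cite{Mah}. Akhunzhanov and Moshchevitin \cite{AM} showed that all these values occur for vectors which are not badly approximable. They conjectured that the spectrum is a segment for every $n\ge2$ and every norm. Schleischitz \cite{S1,S2} settled the case of the sup-norm, for vectors and for linear forms. The general result is due to Agin and Weiss \cite{AW}.

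\stat{Proposition 1.}{For $m+n\ge3$ and arbitrary norms the values of $d(\Theta)$ form a segment with left endpoint $0$.}

Thus a single Dirichlet constant is subject to no restriction except its upper bound. In this paper we ask which values several Dirichlet constants of one matrix can take together. The main example is the joint spectrum
$$
\mathbb{J}=\{(d(\Theta),d^*(\Theta)):\ \Theta\in\R^{n\times m}\}.
$$

\sect{2. Transference theorems.}

For $\theta\in\R^2$ let $\hat\lambda$ be the supremum of those $\lambda$ for which $t^\lambda\psi_\theta(t)$ is bounded, and define $\hat\omega$ in the same way for $\psi_\theta^*$. In 1938 Jarn\'{\i}k \cite{J} found the following identity.

\stat{Proposition 2.}{If $1,\theta_1,\theta_2$ are linearly independent over $\mathbb{Q}$, then $\hat\lambda=1-1/\hat\omega$.}

Jarn\'{\i}k deduced it from inequalities between approximation functions in which constant factors are lost. German \cite{G} made these factors smaller and extended the inequalities to all matrices. Marnat \cite{Mar} proved that for vectors the resulting inequalities between exponents are optimal. For Dirichlet constants German's theorem gives the next statement.

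\stat{Proposition 3.}{There is $c>0$, depending on the dimensions and the norms, such that $d(\Theta)\ge c\,d^*(\Theta)^{\max(m,n)-1}$ for all $\Theta$.}

At the upper end of the spectrum there is a theorem of Davenport and Schmidt \cite{DS}: for vectors and the sup-norm, $d(\theta)$ takes its maximal value if and only if $d^*(\theta)$ does.

\sect{3. Main results.}

For $y,y'\in\R^2$ put $y^\perp=(-y_2,y_1)$ and $[y,y']=y_1y_2'-y_2y_1'$. By the {\it planar case} we mean that $m=1$, $n=2$, the norm $\fg$ is arbitrary, and $\fg'(y)=\fg(y^\perp)$. For the Euclidean norm and the sup-norm this simply means $\fg'=\fg$.

Our first theorem says that Jarn\'{\i}k's identity holds exactly for the constants, and not only for the exponents.

\stat{Theorem 1.}{In the planar case, for every $\theta\in\R^2$ and every $\omega>2$,
$$
\limsup_{t\to\infty}t^{\omega}\psi^*_\theta(t)=\Big(\limsup_{t\to\infty}t^{1-1/\omega}\psi_\theta(t)\Big)^{\omega}.
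$$
The values $0$ and $\infty$ are allowed.}

For $\omega=2$ the identity would read $d^*=d$. This is false, but the error is only cubic, and we find its leading coefficient. Put
$$\sigma=\max\{[y,y']:\ \fg(y),\fg(y')\le1\}.$$

\stat{Theorem 2.}{Consider the planar case with $\sigma=1$.

\noindent
{\rm 1)} There is $C=C(\fg)$ such that every $\theta\in\R^2$ satisfies
$$|d(\theta)-d^*(\theta)|\le\beta^3+C\beta^4,\qquad\text{where}\quad \beta=\max(d(\theta),d^*(\theta)).$$

\noindent
{\rm 2)} The points $(\alpha,\beta)$ and $(\beta,\alpha)$ belong to $\mathbb{J}$ whenever
\begin{equation}\label{lens}
0<\beta^2\le\alpha\le\beta\le1,\qquad \frac1\alpha-\frac1\beta\le\frac{\beta}{\sqrt{1+\beta^2}} .
\end{equation}}

For small $\beta$ the least $\alpha$ allowed by (\ref{lens}) is $\beta-\beta^3+O(\beta^5)$. So near the origin $\mathbb{J}$ is a cubic cusp, and its shape to third order does not depend on the norm. The condition $\sigma=1$ is only a normalisation: in general the theorem applies to $\sigma d$ and $\sigma d^*$. The Euclidean norm has $\sigma=1$ and the sup-norm has $\sigma=2$.

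At the opposite corner the two constants are much less tightly linked.

\stat{Theorem 3.}{Consider the planar case with the Euclidean norm, and put $\Delta=2/\sqrt3$. Every $\theta\in\R^2$ satisfies
$$\Delta-d^*(\theta)\ll\sqrt{\Delta-d(\theta)}.$$
For every small rational $s>0$ there is $\theta$ with $\Delta-d(\theta)\asymp s^2$ and $\Delta-d^*(\theta)\asymp s$. Both statements remain true with $d$ and $d^*$ exchanged.}

Next we find the asymptotically best constant in Proposition 3 for all non-square matrices. Call a pair of non-zero vectors $\xi\in\R^m$, $\eta\in\R^n$ {\it admissible} if the hyperplane $\{(x,y)\in\R^m\times\R^n: y\cdot\eta=0\}$ contains a lattice $M$ of rank $N-1$ and covolume $|\eta|$ such that
$$
\max(\ff'(x),\fg'(y))\ge1\quad\text{and}\quad x\cdot\xi\in\Z\qquad\text{for all non-zero }(x,y)\in M .
$$
For $m<n$ let $\kappa$ be the infimum of $\ff(\xi)^m\fg(\eta)^n$ over admissible pairs. For $m>n$ define $\kappa$ with the roles of $\R^m$ and $\R^n$ exchanged.

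\stat{Theorem 4.}{Let $m\ne n$ and let the norms be arbitrary. Then $0<\kappa<\infty$ and
$$
\liminf_{d^*(\Theta)\to0+}\ \frac{d(\Theta)}{d^*(\Theta)^{\max(m,n)-1}}=\kappa .
$$
For vectors in the Euclidean spaces $\R^2,\R^3,\R^4$ the values of $\kappa$ are $1$, $3\sqrt3/8$, $1/4$.}

All examples in Theorems 2--4 come from one general theorem. Let $\X$ be the space of unimodular lattices in $\R^N=\R^m\times\R^n$. Fix a metric on its one-point compactification $\overline\X=\X\cup\{\infty\}$. Put
$$
\Lambda_\Theta=\{(q,\Theta q-p):q\in\Z^m,\ p\in\Z^n\},\qquad a_t(x,y)=(e^{-t/m}x,e^{t/n}y),
$$
and let $\Omega(\Theta)\subset\overline\X$ be the set of limit points of $a_t\Lambda_\Theta$ as $t\to+\infty$. This set determines the Dirichlet constants of $\Theta$ and $\Theta^\top$ for all norms at once. It contains $\infty$ exactly when $\Theta$ is not badly approximable \cite{Da}.

Let $\cS\subset\X$ consist of the lattices which have a non-zero point in each of the subspaces $V_-=\R^m\times\{0\}$ and $V_+=\{0\}\times\R^n$. For $\Lambda\in\cS$ the orbit diverges in both directions, so the set $\cO(\Lambda)=\{a_t\Lambda:t\in\R\}\cup\{\infty\}$ is compact.

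\stat{Theorem 5.}{A set $\Omega\subset\overline\X$ is equal to $\Omega(\Theta)$ for some matrix $\Theta$ which is not badly approximable if and only if
$$
\Omega=\bigcap_{k\ge1}\ \overline{\bigcup_{j\ge k}\cO(\Lambda_j)}\qquad\text{for some sequence }\Lambda_j\in\cS .
$$}

In Section 5 we deduce that every joint Dirichlet spectrum, taken over the matrices which are not badly approximable, is compact, connected and closed under coordinatewise maxima. Proposition 1 follows from the case of one constant. We also determine completely the joint spectrum of the sup-norm and the Euclidean norm in the plane. Trajectories which accumulate only on divergent orbits were constructed earlier by Lachman, Rao, Shapira and Yifrach \cite{LRSY}.

We do not determine the exact boundary curve of $\mathbb{J}$, the best constant in Proposition 3 for square matrices, or the limit sets of badly approximable matrices.

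The paper is organised as follows. Section 4 translates the problem into the language of empty cylinders, and Section 5 contains the corollaries of Theorem 5. In Section 6 we prove the main geometric lemma. Theorems 1--4 are proved in Sections 7--9. Sections 10 and 11 give the proof of Theorem 5, which does not use Sections 6--9.

\sect{4. Lattices and cylinders.}

We use the theorems of Minkowski, Mahler's compactness criterion and the basic properties of dual lattices without comment; see \cite{Cas}. Implied constants may depend on the dimensions, the norms and parameters declared to be fixed. Put
$$
\Pi(Q,R)=\{(x,y):\ \ff(x)<Q,\ \fg(y)<R\},
$$
and define $\Pi'(Q,R)$ in the same way with $\ff',\fg'$. A cylinder is {\it empty} for a lattice if it contains no non-zero lattice point. For a lattice $\Lambda\subset\R^N$ with dual $\Lambda^*$ let
\begin{align*}
D(\Lambda)&=\sup\{Q^mR^n/\det\Lambda:\ \Pi(Q,R)\text{ is empty for }\Lambda\},\\
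D^*(\Lambda)&=\sup\{Q^mR^n/\det\Lambda^*:\ \Pi'(Q,R)\text{ is empty for }\Lambda^*\}.
\end{align*}
These numbers do not change if $x$ and $y$ are rescaled independently.

For $\Lambda\in\X$ let $f(\Lambda)$ be the minimum of $\max(\ff(x),\fg(y))^N$ over the non-zero points of $\Lambda$. Define $f^*(\Lambda)$ in the same way using $\Lambda^*,\ff',\fg'$. Both functions extend continuously to $\overline\X$ with value $0$ at $\infty$, and
$$D(\Lambda)=\sup_t f(a_t\Lambda),\qquad D^*(\Lambda)=\sup_t f^*(a_t\Lambda).$$
For small $R$ the cylinder $\Pi(Q,R)$ is empty for $\Lambda_\Theta$ exactly when $\psi_\Theta(t)\ge R$ for all $t<Q$. Since $\Lambda_\Theta^*=\{(\Theta^\top p-q,-p)\}$, for small $Q$ the cylinder $\Pi'(Q,R)$ is empty for $\Lambda^*_\Theta$ exactly when $\psi^*_\Theta(t)\ge Q$ for all $t<R$. This gives the usual formulas
\begin{equation}\label{dani}
d(\Theta)=\max_{\Omega(\Theta)}f,\qquad d^*(\Theta)=\max_{\Omega(\Theta)}f^* .
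\end{equation}

We call a lattice $\Lambda$ {\it $\delta$-normalised} if $\det\Lambda=\delta$ and $\Pi'(1,1)$ is empty for $\Lambda^*$. Take a point of $\Omega(\Theta)$ where $f^*$ is maximal and rescale it. As $\Omega(\Theta)$ is invariant under $a_t$, we see that
\begin{equation}\label{norm}
\text{if }0<\delta\le d^*(\Theta),\text{ then some $\delta$-normalised $\Lambda$ has }D(\Lambda)\le d(\Theta).
\end{equation}
The same holds with the roles of the lattice and its dual exchanged.

\sect{5. Corollaries of Theorem 5.}

By Theorem 5 and (\ref{dani}), for every sequence $\Lambda_j\in\cS$ there is $\Theta$ with
\begin{equation}\label{real}
d(\Theta)=\limsup_{j\to\infty}D(\Lambda_j),\qquad d^*(\Theta)=\limsup_{j\to\infty}D^*(\Lambda_j).
\end{equation}

We also need a continuity property, which is independent of Theorem 5. Suppose that $\Lambda\in\cS$ contains non-zero points $u\in V_-$ and $w\in V_+$. Then, in the Hausdorff metric,
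\begin{equation}\label{cont}
\cO(h\Lambda)\to\cO(\Lambda)\quad\text{as }h\to I\text{ in }{\rm SL}_N(\R)\text{ with }hu\in V_-,\ hw\in V_+ .
\end{equation}
Indeed, for large $|t|$ one of the vectors $a_thu$, $a_thw$ is short, and for bounded $t$ the convergence is uniform.

\stat{Corollary 1.}{Let $f_1,\dots,f_k\ge0$ be continuous functions on $\overline\X$ which vanish at $\infty$. For a compact set $\Omega$ put $F(\Omega)=(\max_\Omega f_1,\dots,\max_\Omega f_k)$. The set of points $F(\Omega(\Theta))$, where $\Theta$ is not badly approximable, is the closure of the set of coordinatewise maxima of $k$ points $F(\cO(\Lambda))$, $\Lambda\in\cS$. It is compact, connected and closed under coordinatewise maxima.}

Proof. By Theorem 5 our set consists of the coordinatewise upper limits of sequences $F(\cO(\Lambda_j))$. Such an upper limit is the maximum of $k$ limit points of the sequence. Conversely, any finite maximum of limit points is obtained by interleaving sequences. This proves everything except connectedness.

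Let $\Lambda,u,w$ be as in (\ref{cont}). Since $N\ge3$, there is a path $h_s\in{\rm SL}_N(\R)$, $0<s\le1$, with $h_1=I$, $h_su=su$ and $h_sw=sw$. The point $F(\cO(h_s\Lambda))$ is continuous in $s$ and tends to $0$ as $s\to0$. Taking maxima of $k$ such paths, we join a dense subset of our set to the origin.$\Box$

\vskip+0.3cm
Since $\cS$ is dense in $\X$, the case $k=1$, $f_1=f$ gives Proposition 1.

\stat{Corollary 2.}{For $\theta\in\R^2$ let $d_\infty(\theta)$ and $d_2(\theta)$ be the constants $d(\theta)$ for the sup-norm and the Euclidean norm. The pairs $(d_\infty(\theta),d_2(\theta))$ fill exactly the quadrilateral
$$\{(\alpha,\beta):\ \alpha\le\beta\le2\alpha,\ \ \alpha\le1,\ \ \beta\le2/\sqrt3\}.$$}

Proof. The inequalities follow from the comparison of the two norms and the theorems of Dirichlet and Mahler. The origin comes from $\theta=0$. For a unimodular lattice $L\subset\R^n$ we have
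\begin{equation}\label{prod}
D(\Z\times L)=\min\{\fg(y)^n:\ y\in L,\ y\ne0\}.
\end{equation}
The lattice $L=\alpha^{1/2}\Z\times\alpha^{-1/2}\Z$ gives the pair $(\alpha,\alpha)$. A lattice whose shortest Euclidean vector has length $\sqrt\beta$ and is parallel to $(1,1)$ gives $(\beta/2,\beta)$. The maximum of these pairs is $(\alpha,\beta)$.$\Box$

\stat{Corollary 3.}{The transference theorem of Davenport and Schmidt fails for the Euclidean norm in $\R^3$. There is $\theta$ for which $d(\theta)$ has the maximal value $\sqrt2$ while $d^*(\theta)=3\sqrt3/4<\sqrt2$.}

Proof. Both constants have maximum $\sqrt2$ by a theorem of Woods \cite{W}. Apply (\ref{real}) and (\ref{prod}) to the face-centred cubic lattice $L$, whose dual is body-centred cubic.$\Box$

\sect{6. Two points of a normalised lattice.}

As in the arguments of Jarn\'{\i}k and German, we study two lattice points on the boundary of an empty cylinder. The point of the next lemma is that they can be chosen asymptotically parallel to $V_+$ and $V_-$. This is why no constant is lost.

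\stat{Lemma 1.}{Fix $\lambda\in(0,1)$ and $k>0$. There is $C\ge1$ with the following property. Let $\delta$ be small and let $\Lambda$ be a $\delta$-normalised lattice such that
\begin{equation}\label{hyp}
Q^\lambda R\le k\delta\quad\text{whenever $Q,R\le C$ and $\Pi(Q,R)$ is empty for $\Lambda$.}
\end{equation}
Then $\Lambda$ contains points $v=(x,y)$ and $v'=(x',y')$ such that $\Pi(\ff(x'),\fg(y))$ is empty and
$$
\ff(x)\ll\delta^{1/\lambda},\quad \fg(y')<\fg(y)\asymp\delta,\quad \ff(x')\asymp1,\quad \ff(x')^\lambda\fg(y)\le k\delta .
$$
For any sequence of such lattices with $\delta\to0$, every limit point $(\xi,\eta)$ of $(x',y/\delta)$ is an admissible pair with $\ff(\xi)^\lambda\fg(\eta)\le k$.}

Proof. Let $\Gamma$ be a primitive sublattice of $\Lambda$ of rank $1$ or $2$. The points of $\Lambda^*$ orthogonal to $\Gamma$ form a lattice of positive rank and of covolume $\det\Gamma/\delta$. The cylinder $\Pi'(1,1)$ is empty for it, so this covolume is $\gg1$. Hence
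\begin{equation}\label{sub}
|v|\gg\delta,\qquad |v||w|\gg\delta\qquad\text{for linearly independent }v,w\in\Lambda .
\end{equation}

Let $v=(x,y)$ be a shortest non-zero point of $\Lambda$ in the norm $\max(\ff,\fg)$, and let $\rho$ be its norm. Then $\delta\ll\rho\ll\delta^{1/N}$, and we choose the constant $C\ge1$ so that $C^\lambda\rho>k\delta$. By (\ref{sub}) there is a constant $c>0$ such that $B=c\delta/\rho$ is at most $1$ and every point of $\Lambda\setminus\Z v$ has norm at least $B$.

The cylinder $\Pi(\rho,\rho)$ is empty, so $\rho^{1+\lambda}\le k\delta$. Therefore $B\ge\rho$ for small $\delta$. It follows that $\Pi(\ff(x),B)$ and $\Pi(B,\fg(y))$ are empty, and
\begin{equation}\label{two}
\ff(x)^\lambda B\le k\delta,\qquad B^\lambda\fg(y)\le k\delta .
\end{equation}
The first inequality gives $\ff(x)\ll\rho^{1/\lambda}=o(\rho)$, so $\fg(y)=\rho$. The second one then gives $\rho^{1-\lambda}\ll\delta^{1-\lambda}$. Thus $\rho\asymp\delta$, $B\asymp1$ and $\ff(x)\ll\delta^{1/\lambda}$.

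By the choice of $C$, the cylinder $\Pi(C,\rho)$ is not empty. Let $v'=(x',y')$ be a non-zero lattice point in it with the least $\ff(x')$. This point is not a multiple of $v$, so $B\le\ff(x')<C$. The cylinder $\Pi(\ff(x'),\rho)$ is empty, and (\ref{hyp}) gives $\ff(x')^\lambda\rho\le k\delta$.

Finally, if $(x',y/\delta)\to(\xi,\eta)$, then $v/\delta\to(0,\eta)$ and $v'\to(\xi,0)$. The lattices $\Lambda^*\cap v^\perp$ have covolumes $|v|/\delta\to|\eta|$, the cylinder $\Pi'(1,1)$ is empty for them, and their points have integer scalar products with $v'$. A subsequence converges to a lattice $M$ which shows that $(\xi,\eta)$ is admissible.$\Box$

\vskip+0.3cm
For an admissible pair, $(\xi,0)$ is a non-zero point of the dual of $M$ in its hyperplane. Hence
\begin{equation}\label{M0}
M_0=\{(x,y)\in M:\ x\cdot\xi=0\}\quad\text{has rank $N-2$ and covolume}\ \le|\xi||\eta| .
\end{equation}

\stat{Lemma 2.}{In the planar case every admissible pair satisfies $\fg(\eta)\ge1$ and $|\xi|\fg(\eta)\ge1$. So $|\xi|^\lambda\fg(\eta)\ge1$ for $0<\lambda<1$, with equality only if $|\xi|=\fg(\eta)=1$.}

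Proof. We have $\fg'(\eta^\perp)=\fg(\eta)$. So the plane of $M$ meets $\Pi'(1,1)$ in a rectangle of area $4|\eta|/\fg(\eta)$, and Minkowski's theorem gives $\fg(\eta)\ge1$. By (\ref{M0}) the lattice $M$ contains a point $(0,s\eta^\perp)$ with $0<s\le|\xi|$. This gives $|\xi|\fg(\eta)\ge1$.$\Box$

\sect{7. Proof of Theorems 1 and 4.}

We start with Theorem 1. Put $\lambda=1-1/\omega\in(1/2,1)$ and
$$c=\limsup_{t\to\infty}t^\lambda\psi_\theta(t),\qquad c^*=\limsup_{t\to\infty}t^\omega\psi^*_\theta(t).$$
Fix $k\in(0,1)$. By Lemmas 1 and 2, condition (\ref{hyp}) fails for every $\delta$-normalised lattice with small $\delta$. This is true for any fixed exponent in $(0,1)$, and also with $\fg$ and $\fg'$ exchanged.

Let $0<A<c^*$. There are arbitrarily large $T$ such that $\Pi'(L,T)$, with $L=AT^{-\omega}$, is empty for $\Lambda_\theta^*$. The image of $\Lambda_\theta$ under $(x,y)\mapsto(Lx,Ty)$ is $\delta$-normalised with $\delta=LT^2\to0$. So there are $Q,R\le C$ such that $\Pi(Q/L,R/T)$ is empty for $\Lambda_\theta$ and
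$$
(Q/L)^\lambda\,(R/T)>kL^{1-\lambda}T=kA^{1/\omega}.
$$
Here $R/T\to0$, and therefore $Q/L\to\infty$. Thus $c\ge kA^{1/\omega}$. Letting $k\to1$ and $A\to c^*$ we get $c^\omega\ge c^*$.

Now let $0<A<c$. There are arbitrarily large $T$ such that $\Pi(T,L)$, with $L=AT^{-\lambda}$, is empty for $\Lambda_\theta$. After exchanging $\fg$ and $\fg'$, the image of $\Lambda_\theta^*$ under $(x,y)\mapsto(Tx,Ly)$ is $\delta$-normalised with $\delta=TL^2\to0$. Using the exponent $1/\omega$, we find $Q,R\le C$ such that $\Pi'(Q/T,R/L)$ is empty for $\Lambda_\theta^*$ and
$$
(Q/T)^{1/\omega}\,(R/L)>kT^{\lambda}L=kA .
$$
Here $Q/T\to0$, and therefore $R/L\to\infty$. Thus $c^*\ge(kA)^\omega$, and so $c^*\ge c^\omega$. Theorem 1 is proved.$\Box$

\vskip+0.3cm
We pass to Theorem 4. The definitions of $D$, $D^*$ and $\cS$ are symmetric in the factors $\R^m$ and $\R^n$, so we may assume $m<n$. Admissible pairs exist: take for $M$ a sufficiently sparse product lattice. Minkowski's theorem for $M$ and $M_0$ gives $|\eta|\gg1$ and $|\xi||\eta|\gg1$. Hence $0<\kappa<\infty$.

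Apply Lemma 1 with $\lambda=m/n$ and $0<k<\kappa^{1/n}$. No admissible pair has $\ff(\xi)^\lambda\fg(\eta)\le k$. So there is $\delta_0>0$ such that (\ref{hyp}) fails for all $\delta$-normalised lattices with $\delta\le\delta_0$. These lattices have $D(\Lambda)\ge k^n\delta^{n-1}$. By (\ref{norm}),
\begin{equation}\label{low}
d(\Theta)\ge k^n\min(d^*(\Theta),\delta_0)^{n-1}\qquad\text{for all }\Theta .
\end{equation}
So the lower limit is at least $\kappa$.

Conversely, take an admissible pair, and let $M^\vee$ be the dual of $M$ in its hyperplane. Put $\Lambda=M^\vee\oplus\Z(0,\delta\eta)$. Then $\det\Lambda=\delta$ and $\Lambda^*=M\oplus\Z(0,\eta/(\delta|\eta|^2))$. For small $\delta$ this lattice is $\delta$-normalised, so $D^*(\Lambda)\ge\delta$. It contains $(\xi,0)$ and $(0,\delta\eta)$. Hence it belongs to $\cS$ after rescaling, and
$$D(\Lambda)\le\ff(\xi)^m\fg(\eta)^n\delta^{n-1}.$$
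By (\ref{real}) there is $\Theta$ with $d(\Theta)=D(\Lambda)$ and $d^*(\Theta)=D^*(\Lambda)$. By (\ref{low}), $d^*(\Theta)\to0$ as $\delta\to0$. So the lower limit is $\kappa$.

Let $m=1$, $n\in\{2,3,4\}$, and let the norms be Euclidean. The unit ball of $\R^{n-1}$ and the cylinder over it have the same critical determinant $K$, equal to $1$, $\sqrt3/2$, $1/\sqrt2$ respectively \cite{Mah,W}. So $|\eta|\ge K$, and $|\xi||\eta|\ge K$ by (\ref{M0}). Both are equalities when $\xi=1$ and $M$ is the product of $\Z$ with a critical lattice of the ball. Thus $\kappa=K^n$.$\Box$

\sect{8. Proof of Theorem 2.}

In this section we are in the planar case with $\sigma=1$, so that $|[y,y']|\le\fg(y)\fg(y')$. The vector product in $\R\times\R^2$ is given by
\begin{equation}\label{cross}
(q,r)\times(q',r')=\big([r,r'],\,(qr'-q'r)^\perp\big).
\end{equation}

\stat{Lemma 3.}{For small $\delta$, every $\delta$-normalised lattice satisfies $D(\Lambda)\ge\delta-\delta^3-O(\delta^4)$.}

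Proof. We may assume $D(\Lambda)\le\delta$, that is
\begin{equation}\label{small}
QR^2\le\delta^2\quad\text{whenever $\Pi(Q,R)$ is empty for $\Lambda$.}
\end{equation}
Lemma 1 with $\lambda=1/2$ and $k=1$ gives points $v=(q,r)$ and $v'=(q',r')$, and we may take $q,q'\ge0$. Put $\rho=\fg(r)$. The cylinder $\Pi(q',\rho)$ is empty, $\fg(r')<\rho$ and $q\ll\delta^2$. By the equality case of Lemma 2, $q'\to1$ and $\rho/\delta\to1$ as $\delta\to0$.

Every combination of $v,v'$ with coefficients in $[-1/2,1/2]$ lies in $\Pi(q',\rho)$. So $v,v'$ generate all lattice points of their plane. For $w=(q_w,r_w)\in\Lambda$ put
$$A(w)=[r,r_w]/\delta,\qquad X(w)=(qr_w-q_wr)/\delta .$$
Since $v\times w/\delta\in\Lambda^*$, formula (\ref{cross}) shows that
\begin{equation}\label{alt}
|A(w)|\ge1\quad\text{or}\quad\fg(X(w))\ge1\qquad\text{for every }w\in\Lambda\setminus\Z v .
\end{equation}
It also shows that
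\begin{equation}\label{det}
\det(v,v',w)/\delta=q_wA(v')+[X(v'),r_w].
\end{equation}

{\it Step 1: $r$ and $r'$ are almost parallel.} Put $L=|[r,r']|\le\rho^2$ and suppose $L>0$. We claim that $\Pi(\delta/(2L),L/\rho)$ is empty. For a lattice point $w$ in this cylinder, the right side of (\ref{det}) is at most $1/2+O(\delta)$ in absolute value. The left side is an integer, so $w=iv+jv'$. Then $|j|L=|[r,r_w]|<L$ gives $j=0$, and $\fg(r_w)<\rho$ gives $i=0$. Now (\ref{small}) yields $L\le2\delta\rho^2$.

So in every case $A(v')=O(\delta^2)$, and $r'=\mu r+O(\delta^2)$ with $|\mu|\le1+O(\delta)$. Put $s=q'-\mu q=q'+O(\delta^2)$. Then
\begin{equation}\label{X}
X(v')=-sr/\delta+O(\delta^3).
\end{equation}
From (\ref{alt}) with $w=v'$, and then from $q'\rho^2\le\delta^2$, we get
\begin{equation}\label{rho}
s\rho\ge\delta(1-O(\delta^3)),\qquad \rho\le\delta(1+O(\delta^2)).
\end{equation}

{\it Step 2: $s\le1+O(\delta^3)$.} As $|v\times v'|\asymp\delta$, there is $w\in\Lambda$ with $\det(v,v',w)=\delta$ and $|w|\ll1$. We may add bounded multiples of $v'$ to it. By (\ref{det}), (\ref{X}) and (\ref{rho}),
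$$
s|A(w)|=1-q_wA(v')+O(\delta^3),\qquad \fg(X(w))\le|q_w|+O(\delta).
$$
By (\ref{alt}) there is therefore a constant $C_1>0$ such that
\begin{equation}\label{imp}
|q_w|\le1-C_1\delta\quad\Longrightarrow\quad s\le1-q_wA(v')+O(\delta^3).
\end{equation}
First choose $w$ with $|q_w|\le q'/2$. This gives $s\le1+O(\delta^2)$, and hence $q'\le1+O(\delta^2)$. So we can also choose $w$ with $q_w\in[-2C_1\delta,1-C_1\delta]$, or with $-q_w$ in this interval. We take the first possibility if $A(v')\ge0$ and the second otherwise. Then $-q_wA(v')\le O(\delta^3)$, and (\ref{imp}) gives $s\le1+O(\delta^3)$.

{\it Step 3: $q\le\delta^2(1+O(\delta^2))$.} Suppose $q>0$. A non-zero lattice point $w$ in $\Pi(q,\min(1,\delta/\rho))$ would lie outside $\Z v$ and would satisfy $|A(w)|<1$ and $X(w)=O(\delta)$. This contradicts (\ref{alt}). So the cylinder is empty, and the bound follows from (\ref{small}) and (\ref{rho}).

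The three steps together give
$$
\delta D(\Lambda)\ge q'\rho^2=\frac{(s\rho)^2}{s}+\mu q\rho^2\ge\delta^2(1-O(\delta^3))-\delta^4(1+O(\delta)).\ \Box
$$

Statement 1) of Theorem 2 is trivial when $\beta$ is bounded away from $0$. For small $\beta=d^*(\theta)>0$ it follows from (\ref{norm}) and Lemma 3. For small $\beta=d(\theta)$ we exchange the lattice with its dual and $\fg$ with $\fg'$.

We now prove statement 2). Choose $e_1,e_2$ with $\fg(e_1)=\fg(e_2)=[e_1,e_2]=1$. A change of the variable $y$ with determinant $1$, together with the dual change for $\Lambda^*$, preserves the relation between $\fg$ and $\fg'$. So in computing $D$ and $D^*$ we may assume that $e_1,e_2$ is the standard basis. Then both norms equal $1$ on $e_1,e_2$, and both are at least $\max(|y_1|,|y_2|)$.

Rational points are dense in the region (\ref{lens}), so by (\ref{real}) it is enough to treat rational $\alpha,\beta$. Put $r=1/\alpha-1/\beta$. Let $\Gamma$ be the unimodular lattice in the plane $(x,y_1)$ with basis
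$$z_0=(\alpha,\beta),\qquad z_1=(\alpha/\beta^2,-r),$$
and put $\Lambda=\Gamma\times\Z$. The lattice $\Gamma^*$ is $\Gamma$ turned through a right angle, and both $\Lambda$ and $\Lambda^*$ belong to $\cS$. Let $(Q,R)$ run over the pairs for which the rectangle $|x|<Q$, $|y_1|<R$ is empty for $\Gamma$. Then $QR\le1$, and for either of the norms $\fg,\fg'$,
$$
D(\Lambda)=\sup_{R\le1}QR^2,\qquad D^*(\Lambda)=\sup_{Q\le1}Q^2R .
$$
The rectangle with $(Q,R)=(\alpha/\beta^2,\beta)$ is empty, and $\alpha/\beta^2\ge1$. So $D(\Lambda)\ge\alpha$ and $D^*(\Lambda)\ge\beta$.

Let $Q\le1$. If $Q>\alpha$, the point $z_0$ forces $R\le\beta$. If $Q\le\alpha$, then $Q^2R\le Q\le\beta$. Hence $D^*(\Lambda)=\beta$.

Let $R\le1$. The points $z_0$, $z_1$ and $z_0+z_1$ give, respectively,
$$
\begin{array}{ll}
Q\le\alpha&\text{if }R>\beta,\\
Q\le\alpha/\beta^2&\text{if }r<R\le\beta,\\
Q\le\alpha(1+\beta^2)/\beta^2\quad&\text{if }\beta-r<R\le r .
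\end{array}
$$
In each case $QR^2\le\alpha$ by (\ref{lens}). In the remaining case $R\le\min(r,\beta-r)$, and $QR^2\le R\le\beta/2\le\alpha$. Hence $D(\Lambda)=\alpha$. So $\Lambda$ gives the point $(\alpha,\beta)$, and $\Lambda^*$ gives $(\beta,\alpha)$. Theorem 2 is proved.$\Box$

\sect{9. Hexagons. Proof of Theorem 3.}

In this section all norms are Euclidean. The first lemma is a standard quantitative form of Thue's theorem on circle packings (compare \cite{FT}).

\stat{Lemma 4.}{Let $P\subset\R^2$ contain $0$ and have mutual distances at least $1$. The Voronoi cell of $0$ has area at least $\sqrt3/2$. If the area is at most $\sqrt3/2+\e$ with small $\e$, then $P$ contains six points within $O(\e)$ of the vertices of a regular hexagon inscribed in the unit circle.}

Proof. Intersect the cell with the disc of radius $1/\sqrt3$ about $0$. Each of the boundedly many points $y_i\in P$ with $0<|y_i|<2/\sqrt3$ removes a cap of half-angle $\varphi_i=\arccos(\sqrt3|y_i|/2)\le\pi/6$. Its area is $\varphi_iH(\varphi_i)$, where $H(\varphi)=\frac13\big(1-\frac{\sin2\varphi}{2\varphi}\big)$. No open disc of radius $1/\sqrt3$ contains three points of $P$. So the caps do not overlap, and $\sum\varphi_i\le\pi$. The remaining area is
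$$
\frac{\sqrt3}2+\Big(\pi-\sum\varphi_i\Big)H(\pi/6)+\sum\varphi_i\big(H(\pi/6)-H(\varphi_i)\big).
$$
Since $H(\pi/6)-H(\varphi)\gg\pi/6-\varphi$, the first statement follows. Under the hypothesis of the second, each $\varphi_i$ is within $O(\e)$ of $0$ or $\pi/6$, and $\sum\varphi_i=\pi-O(\e)$. So there are six points with $|y_i|=1+O(\e)$. The angle between any two of them is at least $\pi/3-O(\e)$, which gives the hexagon.$\Box$

\stat{Lemma 5.}{If $\Pi(1,1)$ is empty for $\Lambda\subset\R\times\R^2$ and $\det\Lambda\le\sqrt3/2+\e^2$, then $D^*(\Lambda)\ge\Delta-O(\e)$.}

Proof. We may assume that $\e>0$ is small. For $0\le t<1$ the set
$$P_t=\{y:\ (x,y)\in\Lambda,\ -t\le x<1-t\}$$
has mutual distances at least $1$. Let $S(t)$ be the area of its open Voronoi cell at $0$. Consider the set of all points $(-t,y)$ with $y$ in this cell. Its translates by $\Lambda$ are disjoint, so $\int_0^1S(t)\,dt\le\det\Lambda$. By Lemma 4, $\det\Lambda=\sqrt3/2+O(\e^2)$.

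Let $K$ be a large constant. There is $t\in[K\e,(K+1)\e]$ with $S(t)\le\sqrt3/2+\e$. Lemma 4 gives lattice points $z_i=(x_i,y_i)$, $1\le i\le6$, with $-t\le x_i<1-t$ and with $y_i$ within $O(\e)$ of consecutive vertices of a regular unit hexagon. This error does not depend on $K$.

The dual of the hexagonal lattice has minimum $\Delta$. So if $(x,y)\in\Lambda^*$ has $xx_1,xx_2=O(\e)$ and is not orthogonal to both $z_1$ and $z_2$, then $|y|\ge\Delta-O(\e)$. We distinguish two cases.

{\bf Case 1$^0$:} $z_1+z_4=z_2+z_5=0$. Then $|x_1|,|x_2|\le t$. All combinations of $z_1,z_2$ with coefficients in $[-1/2,1/2]$ lie in $\Pi(1,1)$, so $z_1,z_2$ generate the lattice points of their plane. The points of $\Lambda^*$ orthogonal to both are therefore the multiples of $z_1\times z_2/\det\Lambda$. The first coordinate of this vector is $\pm1+O(\e)$.

{\bf Case 2$^0$:} one of the two sums is a non-zero point $w=(x_w,y_w)$. Then $y_w=O(\e)$ and $1\le x_w<2-2K\e$. The number
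$$|\det(z_1,z_2,w)|/\det\Lambda=x_w+O(\e)$$
is an integer, and the error does not depend on $K$. For large $K$ this integer must be $1$. So $z_1,z_2,w$ is a basis and $x_w=1+O(\e)$. A non-zero point of $\Lambda^*$ with $|x|<1-O(\e)$ and $|y|<2$ is orthogonal to $w$. Hence it has $x=O(\e)$ and is not orthogonal to both $z_1$ and $z_2$.

In both cases $\Pi(1-O(\e),\Delta-O(\e))$ is empty for $\Lambda^*$. Thus $D^*(\Lambda)\ge\Delta^2\det\Lambda-O(\e)=\Delta-O(\e)$.$\Box$

\vskip+0.3cm
By the dual form of (\ref{norm}), if $d(\theta)>0$ there is a lattice of determinant $1/d(\theta)$ for which $\Pi(1,1)$ is empty and $D^*(\Lambda)\le d^*(\theta)$. So Lemma 5 gives the inequality of Theorem 3. The inequality with $d$ and $d^*$ exchanged follows in the same way.

For the example, take unit vectors $h_1,h_2,h_3$ with sum $0$ and $[h_1,h_2]=\sqrt3/2$. Let $s>0$ be small and rational. Let $\Lambda$ have the basis
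$$z_1=(0,h_1),\qquad z_2=(s,h_2),\qquad w=(1,s(h_3-h_1)),$$
and put $z_3=-z_1-z_2=(-s,h_3)$. Then $\det\Lambda=(1+s^2)/\Delta$.

A point $iz_1+jz_2+kw$ with $|x|<1$ has $|k|<1+|j|s$. For small $s$, therefore, the only non-zero lattice points which could lie in $\Pi(1,1)$ are, up to sign, $z_1$, $z_2$, $z_3$, $z_2-w$ and $z_3+w$. All of them have $|y|\ge1$, because $h_2\cdot(h_3-h_1)=0$ and $h_3\cdot(h_3-h_1)>0$. Hence $D(\Lambda)\ge\Delta/(1+s^2)$.

Apply (\ref{cross}) to $z_1\times z_2$, $w\times z_1$ and $w\times z_3$. Up to rescaling and a rotation of $y$, the lattice $\Lambda^*$ has the basis
$$
\zeta_0=(1,-sh_1),\qquad \zeta_1=(s,h_1),\qquad \zeta_3=(s,h_3+s^2(h_3-h_1))
$$
and determinant $(1+s^2)^2/\Delta$. Suppose that $\Pi(Q,R)$ is empty for this lattice.

If $Q\le s$, the point $\zeta_1-\zeta_3$ gives $R\le2$. If $s<Q\le1-s$, the point $\zeta_1$ gives $R\le1$. If $1-s<Q\le1$, the point $\zeta_0-\zeta_3$ gives $R^2\le1-s+O(s^2)$. If $Q>1$, the point $\zeta_0$ gives $R\le s$, and Minkowski's theorem in the plane of $\zeta_0,\zeta_1$ gives $QR\le1+s^2$. In all cases $QR^2\le1-s+O(s^2)$. So $D^*(\Lambda)\le\Delta(1-s+O(s^2))$.

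The points $z_1$ and $\zeta_1-\zeta_3$ lie in $V_+$. Since $s$ is rational, both lattices also have non-zero points in $V_-$. So (\ref{real}) gives $\theta$ with $\Delta-d(\theta)\ll s^2$ and $\Delta-d^*(\theta)\gg s$. The opposite bounds follow from the inequality already proved. Using $\Lambda^*$ instead of $\Lambda$ exchanges $d$ and $d^*$. Theorem 3 is proved.$\Box$

\sect{10. A passage through the cusp.}

We return to arbitrary $m,n$ with $N\ge3$. We say that $\Gamma\in\X$ is {\it $\e$-close} to $\Lambda$ if $\Gamma=h\Lambda$ for some $h\in{\rm SL}_N(\R)$ with $|h-I|<\e$. The group acts continuously on the compact space $\overline\X$, so the distance between $\e$-close lattices tends to $0$ with $\e$, uniformly.

The next lemma joins the end of one divergent orbit to the beginning of another without leaving a small neighbourhood of $\infty$. We use the theorem of Howe and Moore \cite{HM} in the following form. Let $U,U'$ be non-empty open sets of unimodular lattices in $\R^k$, $k\ge2$. Then $bU$ meets $U'$ for every $b\in{\rm SL}_k(\R)$ outside a compact set.

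\stat{Lemma 6.}{Let $\Lambda,\Lambda'\in\X$. Suppose that $\Lambda\cap V_-\ne\{0\}$ and that $\Lambda'\cap V_+$ has rank one. For every $\e>0$ and every sufficiently large $T$ there are $\Gamma\in\X$ and $\tau>0$ such that

\noindent
{\rm 1)} $\Gamma$ is $\e$-close to $a_T\Lambda$, and $a_\tau\Gamma$ is $\e$-close to $a_{-T}\Lambda'$;

\noindent
{\rm 2)} for $0\le t\le\tau$ the lattice $a_t\Gamma$ has a non-zero point of length less than $\e$.}

Proof. Let $u$ be a shortest non-zero point of $a_T\Lambda\cap V_-$, and let $w$ generate $a_{-T}\Lambda'\cap V_+$. Both tend to $0$ as $T\to\infty$. Let $L$ and $L'$ be the orthogonal projections of $a_T\Lambda$ to the hyperplane $u^\perp$ and of $a_{-T}\Lambda'$ to the hyperplane $w^\perp$. Let $\ell$ be the length of a shortest non-zero point of $L'$.

We claim that $|w|/\ell\to0$. Fix $K$, and let $z=(x,y)\in\Lambda'$ satisfy $|a_{-T}z|\le K|w|$. Then $y$ is bounded and $x\to0$ as $T\to\infty$. For large $T$ discreteness gives $x=0$, so $a_{-T}z\in\Z w$. This proves the claim. We fix $T$ so large that $|u|+|w|<\e$ and $|w|/\ell$ is much smaller than $\e$.

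Put $v_\tau=u+a_{-\tau}w$. Then $|a_tv_\tau|<\e$ for $0\le t\le\tau$. As $\tau\to\infty$ we have $v_\tau\to u$ and $a_\tau v_\tau\to w$. Choose $h_\tau,h'_\tau\in{\rm SL}_N(\R)$ tending to $I$ with $h_\tau u=v_\tau$ and $h'_\tau w=a_\tau v_\tau$. The map
$$b_\tau=(h'_\tau)^{-1}a_\tau h_\tau$$
sends $u$ to $w$. It therefore induces an isomorphism $\bar b_\tau:u^\perp\to w^\perp$ of the quotient spaces, which takes lattices of covolume $\det L$ to lattices of covolume $\det L'$.

The maps $\bar b_\tau$ leave every compact set of isomorphisms. If $n\ge2$, take $z\in V_+$ not parallel to $w$. Then $h_\tau^{-1}a_{-\tau}z\to0$, while the image of this vector under $b_\tau$ tends to $z$. So $|\bar b_\tau|\to\infty$. If $m\ge2$, the same argument in $V_-$ gives $|\bar b_\tau^{-1}|\to\infty$.

Identify $u^\perp$ and $w^\perp$ with $\R^{N-1}$ by suitable similarities and apply the theorem of Howe and Moore. For large $\tau$ we obtain a lattice, as close to $L$ as we wish, whose image under $\bar b_\tau$ is as close to $L'$ as we wish. So there are $h_1,h_2\in{\rm SL}_N(\R)$ arbitrarily near $I$, with $h_1u=u$ and $h_2w=w$, such that the lattice $h_2b_\tau h_1a_T\Lambda$ has projection $L'$.

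This lattice and $a_{-T}\Lambda'$ have the same primitive point $w$ and the same projection. So they differ by a shear $z\mapsto z+(\zeta\cdot z)w$ with $\zeta\in w^\perp$. The vector $\zeta$ may be reduced modulo the dual of $L'$, whose covering radius is $\ll1/\ell$. The shear is then within $O(|w|/\ell)$ of $I$.

Put $\Gamma=h_\tau h_1a_T\Lambda$. Then $a_\tau\Gamma=h'_\tau b_\tau h_1a_T\Lambda$, which gives 1). The lattice $\Gamma$ contains $v_\tau$, which gives 2).$\Box$

\sect{11. Inductive construction. Proof of Theorem 5.}

The induction passes through matrices $\Theta$ for which $\Theta q=p$ has a non-zero integer solution, that is $\Lambda_\Theta\cap V_-\ne\{0\}$. We call them {\it degenerate}; their trajectories tend to $\infty$. This scheme goes back to Khintchine \cite{Kh} and is also the basis of \cite{AW}. The inductive step combines Lemma 6 with the usual shadowing argument.

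\stat{Lemma 7.}{Let $\Theta$ be degenerate, and suppose that $a_t\Lambda_\Theta$ is within $\delta$ of $\infty$ for all $t\ge T_0\ge0$. Let $\Lambda'\in\cS$. Then there is a degenerate $\Theta'$, arbitrarily near $\Theta$, such that the Hausdorff distance between $\{a_t\Lambda_{\Theta'}:t\ge T_0\}$ and $\cO(\Lambda')$ is less than $2\delta$.}

Proof. Let $(0,y_0)$ be a primitive point of $\Lambda'$. Apply to $\Lambda'$ a map $(x,y)\mapsto(x+Ay,y)$, where $A$ is small and generic subject to $Ay_0=0$. The new lattice meets $V_+$ only in $\Z(0,y_0)$. By (\ref{cont}) the set $\cO(\Lambda')$ changes as little as we wish. So we may assume that $\Lambda'\cap V_+$ has rank one, and it is enough to obtain distance at most $3\delta/2$.

Let $\mathcal U$ be the group of maps $(x,y)\mapsto(x,y+Bx)$, and let $\mathcal P\subset{\rm SL}_N(\R)$ be the stabiliser of $V_-$. An element within $O(\e)$ of $I$ is a product $PU$ with $P\in\mathcal P$ and $U\in\mathcal U$ within $O(\e)$ of $I$. For $t\ge0$ the conjugates $a_tPa_{-t}$ and $a_{-t}Ua_t$ remain within $O(\e)$ of $I$.

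Take a small $\e$ and a large $T>T_0$, and apply Lemma 6 with $\Lambda=\Lambda_\Theta$. Write successively
$$
a_{-T}\Lambda'=P_2U_2a_\tau\Gamma,\qquad \Gamma_1=a_{-\tau}U_2a_\tau\Gamma,\qquad \Gamma_1=P_1U_1a_T\Lambda_\Theta ,
$$
with all $P_i,U_i$ within $O(\e)$ of $I$. The lattice $a_{-T}U_1a_T\Lambda_\Theta$ equals $\Lambda_{\Theta'}$ with $\Theta'=\Theta+O(\e)$. Moreover
$$a_T\Lambda_{\Theta'}=P_1^{-1}\Gamma_1,\qquad a_\tau\Gamma_1=P_2^{-1}a_{-T}\Lambda' .$$
Hence $a_t\Lambda_{\Theta'}$ is $O(\e)$-close to
$$
\begin{array}{ll}
a_t\Lambda_\Theta&\text{for }0\le t\le T,\\
a_{t-T}\Gamma&\text{for }T\le t\le T+\tau,\\
a_{t-2T-\tau}\Lambda'\quad&\text{for }t\ge T+\tau .
\end{array}
$$
In the last range the two lattices differ by an element of $\mathcal P$, so $\Theta'$ is degenerate. The lattices in the middle range are near $\infty$, and so are the lattices $a_t\Lambda'$ with $t\le-T$. The bound for the Hausdorff distance follows for small $\e$ and large $T$.$\Box$

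\vskip+0.3cm
{\it Sufficiency in Theorem 5.} Let $\Lambda_j\in\cS$ be given. We construct degenerate matrices $\Theta_j$, closed balls $\mathcal B_j$ centred at $\Theta_j$, and times $T_j$ such that $a_t\Lambda_{\Theta_j}$ is within $1/j$ of $\infty$ for $t\ge T_j$. We start with $\Theta_1=0$.

Lemma 7 with $\delta=1/j$ and $\Lambda'=\Lambda_j$ gives $\Theta_{j+1}$ in the interior of $\mathcal B_j$. Choose $T_{j+1}>T_j+1$ so large that the inductive condition holds and that, for $\Theta=\Theta_{j+1}$, the arc
$$\{a_t\Lambda_\Theta:\ T_j\le t\le T_{j+1}\}$$
is at Hausdorff distance less than $2/j$ from $\cO(\Lambda_j)$. The last property persists for all $\Theta$ in a small closed ball $\mathcal B_{j+1}\subset\mathcal B_j$. Any $\Theta\in\bigcap\mathcal B_j$ has the required limit set. This set contains $\infty$, so $\Theta$ is not badly approximable.

\vskip+0.3cm
{\it Necessity in Theorem 5.} If $\Theta$ is degenerate, then $\Omega(\Theta)=\{\infty\}$. In this case take any $\Lambda_j\in\X$ with points of length $1/j$ in both $V_-$ and $V_+$; such lattices exist because $N\ge3$.

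Suppose that $\Theta$ is neither degenerate nor badly approximable. Then $\Lambda_\Theta$ contains points $z_j=(q_j,r_j)$ with $|q_j|\to\infty$ and $0<|q_j|^m|r_j|^n\to0$. Let $t_j$ be the time at which both components of $a_tz_j$ have the same length $\e_j$. Then $\e_j\to0$ and $t_j\to\infty$. Passing to a subsequence, we may assume that $t_{j+1}-t_j\to\infty$.

Let $A_j$ and $B_j$ be the linear maps of least norm with $A_jr_j=q_j$ and $B_jq_{j+1}=r_{j+1}$. Put
$$h_j(x,y)=(x-A_jy,\ y-B_jx).$$
Then $h_jz_j\in V_+$ and $h_jz_{j+1}\in V_-$. With $\gamma=1/m+1/n$ we have $|A_j|=e^{\gamma t_j}$ and $|B_j|=e^{-\gamma t_{j+1}}$, so
\begin{equation}\label{cut}
|a_th_ja_{-t}-I|\le e^{-\gamma(t-t_j)}+e^{-\gamma(t_{j+1}-t)} .
\end{equation}
In particular $\det h_j\to1$, and for large $j$ the lattice $\Lambda_j=(\det h_j)^{-1/N}h_j\Lambda_\Theta$ belongs to $\cS$.

Choose $s_j\to\infty$ with $2s_j<t_{j+1}-t_j$ and $e^{s_j}(\e_j+\e_{j+1})\to0$. For $t_j+s_j\le t\le t_{j+1}-s_j$ the lattices $a_t\Lambda_j$ and $a_t\Lambda_\Theta$ are $o(1)$-close by (\ref{cut}). For all other real $t$, one of the vectors $a_th_jz_j$, $a_th_jz_{j+1}$ has length $o(1)$. For all other $t\in[t_j,t_{j+1}]$, one of the vectors $a_tz_j$, $a_tz_{j+1}$ has length $o(1)$. So the Hausdorff distance between $\cO(\Lambda_j)$ and $\{a_t\Lambda_\Theta:t_j\le t\le t_{j+1}\}$ tends to $0$, and $\Omega(\Theta)$ has the stated form. Theorem 5 is proved.$\Box$

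\end{document}
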